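\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[comma,round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asmp}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\scrM}{\mathscr{M}}
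\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\M}{\mathrm{Mart}}
\newcommand{\ca}{\mathfrak{c}}
\newcommand{\bc}{\mathfrak{bc}}
\newcommand{\op}{{}^{\mathrm{o}}}
\newcommand{\pp}{{}^{\mathrm{p}}}
\newcommand{\lt}{[\![}
\newcommand{\rt}{]\!]}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}

\title{Sensitivity of bicausal distributionally robust optimization\\ around an arbitrary martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study continuous-time distributionally robust optimization under a martingale constraint, with models penalized by their bicausal transport cost in the parabolic scaling. Jiang and Ob\l\'oj computed the first-order sensitivity of this problem for the Wiener measure and the exponent $p=2$, and left the general case open. We compute it for every reference martingale measure, every $p\ge2$ and every objective with a differentiable lift. For payoffs depending on the path, its quadratic variation and It\^o integrals, the answer is explicit and uses only first derivatives. For a path functional it is given by the volatility of the optional projection of the pathwise Malliavin derivative. A version with jumps contains both the discrete- and the continuous-time formulas for $p=2$. We also find the limits of the theory. The problem degenerates for $p<2$. Around the Wiener measure, every Lipschitz payoff has a sensitivity when $p>2$, but not when $p=2$. Finally, for $p=2$ the bicausal cost can be replaced by the causal one around the Wiener measure, but not around an elliptic diffusion with non-constant local volatility.
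\medskip

\noindent{\em Keywords}: distributionally robust optimization, sensitivity analysis, bicausal optimal transport, martingale constraint, dual optional projection.
\end{abstract}

\section{Introduction}

A price or a hedge computed in a stochastic model inherits the errors of that model. Distributionally robust optimization (DRO) measures their effect by letting an adversary replace the reference law $\mu$ with a nearby law $\nu$. For laws of processes, closeness should respect the flow of information, which leads to causal and bicausal transport \citep{lassalle,abz,bbbe}. For pricing measures, the adversary must also preserve the martingale property. We study the resulting problem in continuous time,
\begin{equation}\label{eqn-V}
V_{\M}(\delta)=\sup_{\nu\in\scrM(\cX)}\bigl\{E_\nu[f(X)]-L_\delta\bigl(d_{\bc}(\mu,\nu)^{1/p}\bigr)\bigr\}.
\end{equation}
Here $\cX=C_0([0,T];\bbR^d)$, and $\scrM(\cX)$ is the set of laws of square-integrable continuous martingales with absolutely continuous quadratic variation. The penalty is $L_\delta(u)=\delta L(u/\delta)$, so that $L=+\infty\1_{(1,\infty)}$ gives a ball of radius $\delta$. Finally, $d_{\bc}$ is the bicausal transport cost associated with
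\begin{equation}\label{eqn-cost}
c(X,Y)=\int_0^T\sum_{i=1}^d\Bigl(\frac{\md[X^i-Y^i]_t}{\md t}\Bigr)^{p/2}\md t.
\end{equation}
Up to a constant, this is the \emph{parabolic} scaling limit of the sum of $p$-th powers of the increments of $X-Y$. For $p=2$ it equals $[X-Y]_T$. We want the sensitivity
\[
\Upsilon_{\M}=\lim_{\delta\to0}\frac{V_{\M}(\delta)-V_{\M}(0)}{\delta},\qquad V_{\M}(0):=E_\mu[f(X)].
\]

This problem was posed by \citet{jo}. They solved its discrete-time version for all $p>1$ and general $\mu$, and likewise the unconstrained continuous-time version, in which only the drift is uncertain. For \eqref{eqn-V} itself, their Theorem~4.17 takes $p=2$, the Wiener measure, and $f=U(\int_0^T\la h(t,X),\md X_t\ra)$. Its hypotheses involve second Malliavin derivatives and forward integrals. They leave other exponents and other reference measures open.

We treat every $\mu\in\scrM(\cX)$ and every $p\ge2$. Theorem~\ref{thm-main} gives $\Upsilon_{\M}$ for any objective, linear in $\nu$ or not, which is differentiable under martingale perturbations of $X$. Theorem~\ref{thm-payoff} verifies this for payoffs depending on the paths of $X$, of its quadratic variation and of It\^o integrals against $X$, and computes the answer. If $f$ is a functional of the path alone, with pathwise Malliavin derivative $\mD f$, then
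\begin{equation}\label{eqn-intro}
\Upsilon_{\M}=L^*\Biggl(E_\mu\biggl[\int_0^T\sum_{i=1}^d\Bigl(\frac{\md[\op\mD^if]_t}{\md t}\Bigr)^{q/2}\md t\biggr]^{1/q}\Biggr).
\end{equation}
Here $q=p/(p-1)$, $L^*$ is the convex conjugate of $L$, and $\op\mD f$ is the optional projection of $\mD f$. The size of $\op\mD f$ gives the drift sensitivity of \citet{jo}; we find that its volatility gives the martingale sensitivity. We need no martingale representation property, no ellipticity and no second derivative. For $p=2$ and models with jumps, Theorem~\ref{thm-jump} gives
\begin{equation}\label{eqn-intro-jump}
\Upsilon_{\M}=L^*\Biggl(E_\mu\biggl[[\op\mD f]^c_T+\sum_{0<t\le T}|\op\mD_tf-\pp\mD_tf|^2\biggr]^{1/2}\Biggr),
\end{equation}
where $\pp\mD f$ is the predictable projection. The sum is the known discrete-time formula, and the first term is its continuous counterpart.

One might hope that \eqref{eqn-intro} holds for all $p>1$, for all Lipschitz payoffs when $\mu$ is non-degenerate, and with the causal cost in place of the bicausal one. We settle each of these points. For $p<2$ the value is in general discontinuous at $\delta=0$ (Theorem~\ref{thm-sharp}). For $p>2$ and conditionally Gaussian models, every Lipschitz payoff is covered (Corollary~\ref{cor-path}). For $p=2$ there is a bounded Lipschitz payoff with no sensitivity at the Wiener measure (Theorem~\ref{thm-sharp}). For $p=2$ the causal and bicausal problems coincide at the Wiener measure, but in a one-dimensional elliptic model with non-constant local volatility the causal value is discontinuous, even for smooth payoffs (Theorem~\ref{thm-causal}).

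Two observations drive the proofs. First, any martingale perturbation becomes bicausal after an arbitrarily small change, because the reference path can be written into the perturbed volatility. This is a continuous-time form of the encoding used by \citet[Lemma~3.1]{bw} and \citet[Proposition~2.4]{jo}. Second, the first-order term is linear in the perturbation, and a dual optional projection turns it into a covariation with a fixed martingale. This replaces the Clark--Ocone formula and the forward integral, which tied the earlier proof to Brownian motion.

Wasserstein sensitivities were computed in the static case by \citet{bdow} and \citet{ns}, and in discrete time by \citet{bw} and \citet{st}. The recent works on marginal constraints \citep{s1}, higher-order expansions \citep{s2} and Gaussian ambiguity sets \citep{abghp} are also in discrete time. In continuous time, \citet{bnp} perturb the coefficients of an It\^o process on a fixed Brownian space. \citet{abghp} ask when that approach agrees with the transport approach; Remark~\ref{rmk-coeff} answers this at first order for martingale models. We are not aware of an earlier result on the sensitivity of \eqref{eqn-V} beyond the Wiener measure.

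Section~\ref{sec-pre} fixes the setting and Section~\ref{sec-tools} collects the tools. The results are stated in Section~\ref{sec-main}. The sensitivity formulas are proved in Section~\ref{sec-proofs}, the results on their limits in Section~\ref{sec-limits}, and the auxiliary statements in Section~\ref{sec-aux}.

\section{Preliminaries}\label{sec-pre}

\subsection{Notations}

We fix $d\ge1$, $T>0$, $p>1$ and $q=p/(p-1)$. Except in Theorem~\ref{thm-sharp}(i), we take $p\ge2$. Filtrations satisfy the usual conditions, and $\bbF^Z=(\cF^Z_t)$ is the smallest such filtration to which a process $Z$ is adapted. Martingales are c\`adl\`ag. We write $\lt Z,Z'\rt$ for the matrix of covariations of two semimartingales, started from $0$, and $[Z,Z']$ for its trace. The uniform norm of a path is $\|\cdot\|_\infty$, and the total variation of a measure $m$ is $|m|$.

The \emph{volatility} of a real semimartingale is $v_t(Z)=(\md[Z]_t/\md t)^{1/2}$. The derivative is taken almost everywhere, so jumps and singular parts of $[Z]$ do not contribute. For an $\bbR^d$-valued semimartingale and $s\ge1$ we set
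\[
\|Z\|_{[s]}=E\biggl[\int_0^T\sum_{i=1}^dv_t(Z^i)^s\md t\biggr]^{1/s}.
\]
The Kunita--Watanabe inequality gives $v(Z+Z')\le v(Z)+v(Z')$, so this is a seminorm.

A \emph{regular martingale} is a square-integrable continuous martingale, null at $0$, with absolutely continuous quadratic variation. Regular martingales form a closed stable subspace of the square-integrable ones. For $p\ge2$ and $M$ regular, the H\"older and Burkholder--Davis--Gundy (BDG) inequalities give
\begin{equation}\label{eqn-bdg}
\bigl\|\,\|M\|_\infty+[M]_T^{1/2}\bigr\|_{L^p}\le C\|M\|_{[p]}.
\end{equation}
The reference law $\mu\in\scrM(\cX)$ is arbitrary. Constants $C$ may change from line to line and depend only on the data of the problem.

\subsection{Causal optimal transport}

A filtration $\bbF$ is \emph{immersed} in a larger filtration $\bbG$ if every $\bbF$-martingale is a $\bbG$-martingale. Equivalently, $E[\xi|\cF_T]=E[\xi|\cF_t]$ for every $t$ and every integrable $\cG_t$-measurable $\xi$; see \citet{by}. In that case $\bbF$ is immersed in every filtration between the two.

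A coupling of $\mu$ and $\nu$, with coordinates $(X,Y)$, is \emph{causal} if $\bbF^X$ is immersed in $\bbF^{X,Y}$. It is \emph{bicausal} if $\bbF^Y$ is immersed in $\bbF^{X,Y}$ as well. This is equivalent to the definition by kernels \citep[Remark~2.3]{abz}. Under a bicausal coupling of two elements of $\scrM(\cX)$, the difference $Y-X$ is a regular martingale. So \eqref{eqn-cost} makes sense, and $d_{\bc}(\mu,\nu)$ is the infimum of $E_\pi[c(X,Y)]$ over such couplings $\pi$.

\begin{defn}
An \emph{extension} is a filtered probability space $(\Omega,\bbG,P)$ carrying an adapted process $X$ with law $\mu$, such that $\bbF^X$ is immersed in $\bbG$. A \emph{perturbation} is an $\bbR^d$-valued regular martingale $M$ on an extension with $\|M\|_{[p]}<\infty$. It is \emph{bicausal} if the law of $(X,X+M)$ is bicausal.
\end{defn}

The law of $X+M$ always belongs to $\scrM(\cX)$, and
\begin{equation}\label{eqn-dbc}
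d_{\bc}(\mu,\nu)^{1/p}=\inf\bigl\{\|M\|_{[p]}:M\text{ is a bicausal perturbation and }X+M\text{ has law }\nu\bigr\}.
\end{equation}
Adjoining an independent Brownian motion to an extension gives another extension. The next two statements are proved in Section~\ref{sec-aux}.

\begin{prop}\label{prop-dense}
Let $M$ be a perturbation and $\eps>0$. After adjoining an independent Brownian motion, there is a regular martingale $K$ with $\md[K]_t/\md t\le\eps$ such that $M+K$ is bicausal.
\end{prop}

\begin{lem}\label{lem-glue}
Let $M_1,M_2,\dots$ be perturbations, possibly on different extensions. There is a single extension carrying perturbations $\widetilde M_1,\widetilde M_2,\dots$ which are conditionally independent given $X$, and such that $(X,\widetilde M_n)$ has the law of $(X,M_n)$ for each $n$.
\end{lem}

\section{Some tools from stochastic calculus}\label{sec-tools}

\subsection{Linear functionals of regular martingales}

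The space $L^2(\mu)$ is separable. Apply the orthogonalization of \citet{kw} to a dense sequence of real regular $\bbF^X$-martingales, and divide each resulting martingale by its volatility wherever that is non-zero. This gives strongly orthogonal real regular $\bbF^X$-martingales $B^1,B^2,\dots$ with $v(B^k)\in\{0,1\}$, such that every real regular $\bbF^X$-martingale has the form $\sum_k\int\theta^k\md B^k$. For the Wiener measure we can take $B=X$.

Let $\bbL^s$ be the space of $\bbF^X$-predictable arrays $\varphi=(\varphi^{ik})_{i\le d,\,k\ge1}$ such that $\varphi^{ik}=0$ where $v(B^k)=0$, and
\[
\|\varphi\|_{\bbL^s}^s=E\biggl[\int_0^T\sum_{i=1}^d|\varphi^i_t|^s\md t\biggr]<\infty,\qquad\text{where }|\varphi^i_t|^2=\sum_k(\varphi^{ik}_t)^2.
\]
For $\varphi\in\bbL^q$ and a perturbation $M$ on any extension, put
\[
\la\varphi,M\ra=E\biggl[\int_0^T\sum_{i,k}\varphi^{ik}_t\md[M^i,B^k]_t\biggr].
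\]
Bessel's inequality gives $\sum_k(\md[M^i,B^k]_t/\md t)^2\le v_t(M^i)^2$. Hence
\begin{equation}\label{eqn-holder}
|\la\varphi,M\ra|\le\|\varphi\|_{\bbL^q}\|M\|_{[p]}.
\end{equation}
Define a perturbation $M^\varphi$ by
\begin{equation}\label{eqn-opt}
(M^\varphi)^i=\|\varphi\|_{\bbL^q}^{1-q}\sum_k\int_0^\cdot|\varphi^i_t|^{q-2}\varphi^{ik}_t\md B^k_t,
\end{equation}
where the integrand is $0$ if $\varphi^i_t=0$, and $M^0=0$. Then $\|M^\varphi\|_{[p]}\le1$ and $\la\varphi,M^\varphi\ra=\|\varphi\|_{\bbL^q}$.

Stochastic integration against $B$ maps $\bbL^p$ isometrically onto the perturbations on the canonical space $(\cX,\bbF^X,\mu)$. The dual of $\bbL^p$ is $\bbL^q$. So every bounded linear functional of these perturbations is $\la\varphi,\cdot\ra$ for a unique $\varphi\in\bbL^q$.

\begin{lem}\label{lem-N}
Let $N$ be an $\bbR^d$-valued $\bbF^X$-martingale with $N_T\in L^q$, and set $\varphi^{ik}=\md[N^i,B^k]/\md t$. Then $\|\varphi\|_{\bbL^q}=\|N\|_{[q]}<\infty$, and $\la\varphi,M\ra=E[[N,M]_T]$ for every perturbation $M$.
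\end{lem}

\begin{proof}
We may take $d=1$. Let $N^c$ be the continuous martingale part of $N$. Write $\md t=\gamma_t\,(\md t+\md[N^c]_t)$ with $\gamma$ predictable, and let $N'=\int\1_{\{\gamma>0\}}\md N^c$. Then $[N']$ is the absolutely continuous part of $[N]$, and $[N-N']$ is singular. By the Kunita--Watanabe inequality, $[N-N',M]=0$ for every regular martingale $M$ on any extension. Since $N'$ is locally regular, $N'=\sum_k\int\varphi^k\md B^k$. Hence $v(N)=|\varphi|$ and $\md[N,M]=\sum_k\varphi^k\md[B^k,M]$. As $1<q\le2$, we have $\|N\|_{[q]}^q\le CE[[N]_T^{q/2}]<\infty$.
\end{proof}

\subsection{The martingale of a random measure}

Let $1<s<\infty$, and let $m$ be an $\cF^X_T$-measurable vector-valued random measure on $(0,T]$ with $|m|\in L^s$. For a path $x$ we write $m(x)=\int\la x_t,m(\md t)\ra$. Let $A$ be the dual optional projection of $t\mapsto m((0,t])$ in $\bbF^X$. This is the adapted process of integrable variation, null at $0$, with $E[\int\la Z,\md A\ra]=E[m(Z)]$ for all bounded optional $Z$. We define
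\[
\cN(m)_t=E[A_T\,|\,\cF^X_t].
\]
We use the following facts from \citet[Chapter~VI]{dm}. First, $\|A_T\|_{L^s}\le C\|\,|m|\,\|_{L^s}$, and the same bound holds for the total variation of $A$. Second, the optional projections of $m((t,T])$ and $m([t,T])$ are
\begin{equation}\label{eqn-proj}
\cN(m)_t-A_t\qquad\text{and}\qquad\cN(m)_t-A_{t-},
\end{equation}
respectively. Note that $\cN(\xi\delta_T)_t=E[\xi|\cF^X_t]$.

\begin{lem}\label{lem-measure}
Let $M$ be a martingale on an extension, with $M_0=0$ and $M_T\in L^{s/(s-1)}$. Then $E[m(M)]=E[[\cN(m),M]_T]$.
\end{lem}

\begin{proof}
Let $\widehat M_t=E[M_T|\cF^X_t]$. By immersion, $\widehat M_t=E[M_t|X]$. Approximate $m(M)$ and $m(\widehat M)$ by Riemann sums with right endpoints. Dominated convergence gives $E[m(M)]=E[m(\widehat M)]$. Therefore
\[
E[m(M)]=E\Bigl[\int_0^T\la\widehat M_t,\md A_t\ra\Bigr]=E[\la\widehat M_T,A_T\ra]=E[\la M_T,\cN(m)_T\ra].
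\]
The last term equals $E[[\cN(m),M]_T]$, because $\cN(m)$ is a $\bbG$-martingale and $M_0=0$.
\end{proof}

\section{Sensitivity of bicausal DRO}\label{sec-main}

\begin{asmp}\label{asmp-pen}
The function $L:[0,\infty)\to[0,\infty]$ is non-decreasing, $L(0)=0$, and $\liminf_{u\to\infty}L(u)/u^p>0$.
\end{asmp}

The conjugate $L^*(r)=\sup_{u\ge0}\{ur-L(u)\}$ is then finite and convex, hence continuous.

\subsection{General objectives}

Let $\Phi$ be a real function of the law of $X+M$, defined for all perturbations $M$. We denote its value by $\Phi(X+M)$. We define $V_{\M}(\delta)$ by \eqref{eqn-V} with $\Phi(\nu)$ in place of $E_\nu[f(X)]$, the supremum being over $\nu$ with $d_{\bc}(\mu,\nu)<\infty$. We put $V_{\M}(0)=\Phi(\mu)$.

\begin{defn}
We call $\varphi\in\bbL^q$ a \emph{gradient} of $\Phi$ at $\mu$ if
\begin{equation}\label{eqn-grad}
\Phi(X+M)-\Phi(\mu)=\la\varphi,M\ra+o(\|M\|_{[p]}),
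\end{equation}
uniformly over bicausal perturbations $M$.
\end{defn}

\begin{thm}\label{thm-main}
Let $p\ge2$, $\mu\in\scrM(\cX)$, and let Assumption~\ref{asmp-pen} hold. Suppose that $\Phi(X+M)\le C(1+\|M\|_{[p]}^p)$ for all bicausal perturbations $M$.
\begin{enumerate}[(i)]
\item If $\varphi$ is a gradient of $\Phi$ at $\mu$, then
\[
V_{\M}(\delta)=V_{\M}(0)+\Upsilon_{\M}\delta+o(\delta),\qquad\Upsilon_{\M}=L^*(\|\varphi\|_{\bbL^q}).
\]
\item Suppose that on every extension the map $M\mapsto\Phi(X+M)$ is Fr\'echet differentiable at $0$ for the norm $\|\cdot\|_{[p]}$. Then $\Phi$ has a gradient at $\mu$, and \eqref{eqn-grad} holds uniformly over all perturbations.
\end{enumerate}
\end{thm}

Part (ii) says that extra randomness gains the adversary nothing at first order. It is an adapted analogue of Lions' theorem that the derivative of a lifted function of a law is a function of the underlying random variable; see \citet[Section~5.2]{cd}. The first-order optimal adversary moves in the direction \eqref{eqn-opt}.

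\begin{rmk}
Take $p=2$ and the Wiener measure, with $B=X$. The proof of \citet[Theorem~4.17]{jo} shows that, under their hypotheses, their matrix process $\varphi$ satisfies \eqref{eqn-grad}. Their theorem is thus an instance of part (i). The next result gives pathwise sufficient conditions for general $\mu$. These neither imply nor follow from the Malliavin conditions used there.
\end{rmk}

\subsection{Payoffs of the path, its quadratic variation and It\^o integrals}

Let $h:[0,T]\times\cX\to\bbR^{d'\times d}$ be Borel, with $h(t,x)=h(t,x_{\cdot\wedge t})$. Let $F$ be a real function on $C_0([0,T];\bbR^d\times\bbR^{d'}\times\bbR^{d\times d})$. We consider $\Phi(\nu)=E_\nu[f(X)]$ with
\[
f(X)=F(S(X)),\qquad S(X)=\Bigl(X,\ \int_0^\cdot h(t,X)\md X_t,\ \lt X\rt\Bigr).
\]
For a triple of paths $z=(x,y,a)$, let $\rho(z)=1+\|x\|_\infty+\|y\|_\infty+\|a\|_\infty^{1/2}$. Below, \emph{differentiable} means Fr\'echet differentiable if $p=2$ and Gateaux differentiable if $p>2$, always for the uniform norm.

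\begin{asmp}\label{asmp-payoff}\leavevmode
\begin{enumerate}[(a)]
\item The map $h$ is bounded, and Lipschitz in $x$ uniformly in $t$. With $\bar\rho=\rho(z)+\rho(z')$,
\[
|F(z)-F(z')|\le C\bar\rho^{\,p-1}\bigl(\|x-x'\|_\infty+\|y-y'\|_\infty\bigr)+C\bar\rho^{\,p-2}\|a-a'\|_\infty.
\]
\item The function $F$ is differentiable at $S(X)$, $\mu$-a.s., and $h(t,\cdot)$ is differentiable at $X$, $\md t\otimes\mu$-a.e.
\item $E_\mu[\|X\|_\infty^{pq}]<\infty$. If $h=0$, we only require $E_\mu[\|X\|_\infty^p]<\infty$.
\end{enumerate}
\end{asmp}

By the Riesz theorem, the derivative $DF(S(X))$ is a triple $(m^x,m^y,m^a)$ of random measures on $(0,T]$. Likewise, the derivative of $h^{jl}(t,\cdot)$ at $X$ is an $\bbR^d$-valued measure $\lambda^{jl}_t$ on $(0,t]$. We set it to $0$ where no Gateaux derivative exists, which makes it predictable. Let $\Gamma_t$ be the optional projection of $m^a((t,T])$, and define
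\[
R=\cN(m^y),\qquad\widetilde m=\sum_{j,l}\int_0^T\lambda^{jl}_t\md[R^j,X^l]_t,
\]
\begin{equation}\label{eqn-N}
N=\cN(m^x+\widetilde m)+\int_0^\cdot h(t,X)^\intercal\md R_t+\int_0^\cdot(\Gamma_{t-}+\Gamma_{t-}^\intercal)\md X_t.
\end{equation}

\begin{thm}\label{thm-payoff}
Let $p\ge2$, $\mu\in\scrM(\cX)$, and let Assumptions~\ref{asmp-pen} and~\ref{asmp-payoff} hold. Then $N$ is a martingale with $N_T\in L^q$, and
\begin{equation}\label{eqn-exp}
E[f(X+M)-f(X)]=E[[N,M]_T]+o(\|M\|_{[p]})
\end{equation}
uniformly over all perturbations $M$. Moreover,
\[
V_{\M}(\delta)=V_{\M}(0)+\Upsilon_{\M}\delta+o(\delta),\qquad\Upsilon_{\M}=L^*(\|N\|_{[q]}).
\]
\end{thm}

For a functional of the path alone, with derivative $m$ at $X$, the pathwise Malliavin derivative of \citet{jo} is $\mD_tf=m([t,T])$. Brackets of $\op\mD f$ refer to its right-continuous version, the first process in \eqref{eqn-proj}.

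\begin{cor}\label{cor-path}
Let $p\ge2$, $\mu\in\scrM(\cX)$, $E_\mu[\|X\|_\infty^p]<\infty$, and let Assumption~\ref{asmp-pen} hold. Suppose that $f:\cX\to\bbR$ satisfies
\begin{equation}\label{eqn-lip}
|f(x)-f(x')|\le C(1+\|x\|_\infty+\|x'\|_\infty)^{p-1}\|x-x'\|_\infty
\end{equation}
and is differentiable $\mu$-a.e. Then \eqref{eqn-intro} holds. If $p>2$ and $\mu$ is absolutely continuous with respect to a mixture of non-degenerate Gaussian measures on $\cX$, the differentiability assumption can be dropped.
\end{cor}

\begin{proof}
Here $N=\cN(m)$, which by \eqref{eqn-proj} has the same volatility as $\op\mD f$. For the last claim we use the theorem of \citet{aronszajn} and \citet{phelps}: a locally Lipschitz function on a separable Banach space is Gateaux differentiable outside a Borel set that is null for every non-degenerate Gaussian measure.
\end{proof}

The Gaussian condition holds for the Wiener measure. It also holds for
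\[
X=\int_0^\cdot\sigma_t\bigl(\varrho\md W^1_t+\sqrt{1-\varrho^2}\md W^2_t\bigr),
\]
where $W^1,W^2$ are independent Brownian motions, $|\varrho|<1$, and $\sigma$ is adapted to $W^1$ and non-zero a.e. To see this, condition on $W^1$.

In the examples we take $d=1$ and $p=2$. We say that $\mu$ is \emph{Brownian} if $\bbF^X$ is immersed in the filtration of a finite-dimensional Brownian motion, as in the usual local and stochastic volatility models. Then $\|N\|_{[2]}^2=\Var(N_T)$ for every square-integrable $\bbF^X$-martingale $N$.

\begin{exam}
Let $f=U(H)$ with $H=\int_0^T\sigma(t,X_t)\md X_t$. Assume that $U\in C^1$, $|U'(y)|\le C(1+|y|)$, and that $\sigma$ is bounded and uniformly Lipschitz in $x$. Let $\mu$ be Brownian, with $E_\mu[X_T^4]<\infty$ and absolutely continuous marginals for $t>0$. Then $R_t=E_\mu[U'(H)|\cF^X_t]$ and
\[
\Upsilon_{\M}=L^*\Biggl(\Var\Bigl(\int_0^T\sigma(t,X_t)\md R_t+\int_0^T\partial_x\sigma(t,X_t)\md[R,X]_t\Bigr)^{1/2}\Biggr).
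\]
\citet[Example~4.18]{jo} treat the Wiener measure with $U\in C^2$ and $\sigma\in C^{1,2}_b$. Their Remark~4.15 observes that the formal limit of the discrete formula fails for $f=\frac12[X]_T$. In that case the last term of \eqref{eqn-N} gives $N=X$, and so $\Upsilon_{\M}=L^*(E_\mu[X_T^2]^{1/2})$ for every $\mu$.
\end{exam}

\begin{exam}
Let $f=(X_T-\kappa)^+$ with $\mu(X_T=\kappa)=0$. Then $N_t=\mu(X_T>\kappa\,|\,\cF^X_t)$. In every Brownian model, $\Upsilon_{\M}=L^*(\sqrt{\alpha(1-\alpha)})$ with $\alpha=\mu(X_T>\kappa)$. If the volatility switches regime at a given time, $N$ can jump there. A regular martingale cannot exploit this jump, and it does not contribute to \eqref{eqn-intro}.
\end{exam}

\begin{exam}\label{ex-look}
Let $f=\max_{t\le T}X_t$. Assume that $\mu$ is Brownian, that $[X]$ is strictly increasing, and that $\mu(X_T=f(X))=0$. Then
\[
\Upsilon_{\M}=L^*(1),
\]
whatever the model and the maturity. This payoff is not Fr\'echet differentiable, and we give a separate argument in Section~\ref{sec-proofs}.
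\end{exam}

\begin{rmk}\label{rmk-coeff}
Suppose that $X=\int\sigma\md W$ for a Brownian motion $W$, with $\bbF^X$ immersed in $\bbF^W$. Then $M^\varphi$ is a stochastic integral against $W$. Consider the coefficient ball, consisting of the processes $\int(\sigma+\theta)\md W$ with $\|\int\theta\md W\|_{[p]}\le\delta$. By \eqref{eqn-exp} and \eqref{eqn-holder}, it has the same sensitivity as the bicausal ball for all payoffs in Theorem~\ref{thm-payoff}. It matters that $\theta$ can load on every component of $W$. Perturbations of the form $\int\theta\md X$ miss the part of $N$ orthogonal to $X$.
\end{rmk}

\begin{rmk}
For $p>2$, formula \eqref{eqn-intro} is not the limit of the discrete sensitivities. Take the Wiener measure, $d=1$, $f=X_T^2/2$ and the ball penalty, so that $\Upsilon_{\M}=T^{1/q}$. Let $\gamma_s$ be the $s$-th absolute moment of a standard normal variable. The $n$-step cost which approximates \eqref{eqn-cost} is $\gamma_p^{-1}(n/T)^{p/2-1}\sum_j|\Delta_j(X-Y)|^p$, where $\Delta_j$ is the $j$-th increment on the uniform grid. For this cost, \citet[Theorem~4.6]{jo} gives $\gamma_p^{1/p}\gamma_q^{1/q}T^{1/q}$ for every $n$. By H\"older's inequality this is strictly larger than $T^{1/q}$.
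\end{rmk}

\subsection{Extensions and further results}

\subsubsection*{Models with jumps}

In the next theorem only, $\cX$ is the space of c\`adl\`ag paths null at $0$, and $\scrM(\cX)$ is the set of all square-integrable martingale laws on it. We take $p=2$ and $c(X,Y)=[X-Y]_T$.

\begin{thm}\label{thm-jump}
Let $\mu\in\scrM(\cX)$ and let Assumption~\ref{asmp-pen} hold. Let $f$ be Borel and satisfy \eqref{eqn-lip}. Suppose that at $\mu$-almost every path, $f$ is Fr\'echet differentiable for the uniform norm, with derivative given by a measure $m$ on $(0,T]$. Put $\mD_tf=m([t,T])$. Then the sensitivity exists and is given by \eqref{eqn-intro-jump}, where $[\,\cdot\,]^c$ is the continuous part of the quadratic variation.
\end{thm}

If $X$ moves only at the times of a finite grid and $f$ depends only on the values there, this is the formula of \citet[Theorem~4.6]{jo} for $p=2$.

\subsubsection*{The range of exponents and the regularity of the payoff}

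We return to continuous paths.

\begin{thm}\label{thm-sharp}
Let $L=+\infty\1_{(1,\infty)}$.
\begin{enumerate}[(i)]
\item Let $1<p<2$, $\mu\in\scrM(\cX)$, and $f=g(X_T)$ with $g$ bounded and continuous. Then $V_{\M}(\delta)=\sup g$ for every $\delta>0$.
\item Let $p=2$, $d=1$, and let $\mu$ be the Wiener measure. There is a bounded Lipschitz $f:\cX\to\bbR$ for which $(V_{\M}(\delta)-V_{\M}(0))/\delta$ has no limit as $\delta\to0$.
\end{enumerate}
\end{thm}

The payoff in (ii) is Gateaux differentiable $\mu$-a.e. So at $p=2$ the Fr\'echet condition in Assumption~\ref{asmp-payoff} cannot be weakened to the Gateaux condition. By Example~\ref{ex-look} it is not necessary either, and we do not characterize the Lipschitz payoffs for which the formula holds at $p=2$.

\subsubsection*{Causal penalization}

Let $p=2$. Under a causal coupling, $Y-X$ need not be a martingale. We therefore define the cost through its discrete approximations,
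\[
d_{\ca}(\mu,\nu)=\inf_{\pi\text{ causal}}\ \liminf_{k\to\infty}E_\pi\Bigl[\sum_{j=1}^k|\Delta_j(X-Y)|^2\Bigr],
\]
with increments on the uniform grid of mesh $T/k$ and the Euclidean norm. For a bicausal coupling the inner expression converges to $E_\pi[[X-Y]_T]$, so $d_{\ca}\le d_{\bc}$. Let $V^{\ca}_{\M}$ be the value \eqref{eqn-V} with $d_{\ca}$ in place of $d_{\bc}$.

\begin{thm}\label{thm-causal}\leavevmode
\begin{enumerate}[(i)]
\item If $\mu$ is the Wiener measure, then $d_{\ca}(\mu,\nu)=d_{\bc}(\mu,\nu)$ for all $\nu\in\scrM(\cX)$. Hence $V^{\ca}_{\M}=V_{\M}$.
\item Let $d=1$ and $L=+\infty\1_{(1,\infty)}$. Let $\mu$ be the law of $\md X_t=\sigma(X_t)\md W_t$, $X_0=0$, where $\sigma$ is Lipschitz, bounded, bounded below by a positive constant, and not constant. Then there is $f=g(X_{u_1},\dots,X_{u_l})$ with $g\in C_c^\infty$ such that $\inf_{\delta>0}V^{\ca}_{\M}(\delta)>E_\mu[f(X)]$.
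\end{enumerate}
\end{thm}

Beyond the Wiener measure, bicausality is therefore essential to the problem.

\subsection{A general strategy of the proof}

The following variant of \citet[Lemma~4.21]{jo} deals with the penalty once and for all.

\begin{lem}\label{lem-pen}
Let Assumption~\ref{asmp-pen} hold and let $r\ge0$. Suppose that:
\begin{enumerate}[(a)]
\item for each $\eps>0$ there is $C_\eps$ such that, for all bicausal perturbations $M$,
\[
\Phi(X+M)-\Phi(\mu)\le(r+\eps)\|M\|_{[p]}+C_\eps\|M\|_{[p]}^p;
\]
\item there are bicausal perturbations $M_\delta$ with $\|M_\delta\|_{[p]}\le\delta$ and $\Phi(X+M_\delta)-\Phi(\mu)\ge r\delta+o(\delta)$.
\end{enumerate}
Then $V_{\M}(\delta)=V_{\M}(0)+L^*(r)\delta+o(\delta)$.
\end{lem}

\begin{proof}
By \eqref{eqn-dbc}, the bound in (a) holds for $\Phi(\nu)-\Phi(\mu)$ with $d_{\bc}(\mu,\nu)^{1/p}$ in place of $\|M\|_{[p]}$. Writing this distance as $\delta u$, we obtain
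\[
\frac{V_{\M}(\delta)-V_{\M}(0)}{\delta}\le\sup_{u\ge0}\bigl\{(r+\eps)u+C_\eps\delta^{p-1}u^p-L(u)\bigr\}.
\]
For small $\delta$, the growth of $L$ restricts the supremum to a bounded interval independent of $\delta$. The upper limit is thus at most $L^*(r+\eps)$, which tends to $L^*(r)$ as $\eps\to0$.

Conversely, let $u>0$ with $L(u)<\infty$. Since $L$ is non-decreasing, the law of $X+M_{u\delta}$ shows that the lower limit is at least $ru-L(u)$. The choice $\nu=\mu$ covers $u=0$. Now take the supremum over $u$.
\end{proof}

\section{Proofs of the sensitivity formulas}\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(i) We apply Lemma~\ref{lem-pen} with $r=\|\varphi\|_{\bbL^q}$. Condition (a) follows from \eqref{eqn-grad} and \eqref{eqn-holder} when $\|M\|_{[p]}$ is small, and from the growth bound otherwise. For (b), Proposition~\ref{prop-dense} gives $K_\delta$ with $\|K_\delta\|_{[p]}\le\delta^2$ such that
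\[
M_\delta=(\delta-\delta^2)M^\varphi+K_\delta
\]
is bicausal. Then $\|M_\delta\|_{[p]}\le\delta$ and $\la\varphi,M_\delta\ra=r\delta+O(\delta^2)$, so (b) follows from \eqref{eqn-grad}.

(ii) Let $\Lambda(M)=\lim_{\eps\to0}(\Phi(X+\eps M)-\Phi(\mu))/\eps$. This number depends only on the law of $(X,M)$. On each extension, $\Lambda$ is a bounded linear functional. On the canonical space it equals $\la\varphi,\cdot\ra$ for some $\varphi\in\bbL^q$. We claim that $\Lambda(M)=\la\varphi,M\ra$ for every perturbation $M$.

By Lemma~\ref{lem-glue}, take copies $M_1,M_2,\dots$ of $M$ on one extension which are i.i.d.\ given $X$. Put
\[
\overline M_n=\frac1n\sum_{j\le n}M_j,\qquad\widehat M_t=E[M_{1,T}\,|\,\cF^X_t].
\]
By immersion, $\widehat M$ is a martingale on this extension. Conditional independence gives
\[
E[|\overline M_{n,T}-\widehat M_T|^2]\le\frac1nE[|M_T|^2].
\]
Hence $\widehat M$ is regular, and $v(\overline M^i_n-\widehat M^i)\to0$ in $L^2(\md t\otimes P)$. Moreover,
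\[
v(\overline M_n^i)^p\le\frac1n\sum_{j\le n}v(M^i_j)^p.
\]
The right-hand side is an average of identically distributed integrable functions on $[0,T]\times\Omega$, so it is uniformly integrable. By Fatou's lemma and Vitali's theorem, $\widehat M$ is a perturbation and $\|\overline M_n-\widehat M\|_{[p]}\to0$. As $\widehat M$ is an $\bbF^X$-martingale,
\[
\Lambda(M)=\lim_n\Lambda(\overline M_n)=\Lambda(\widehat M)=\la\varphi,\widehat M\ra=\lim_n\la\varphi,\overline M_n\ra=\la\varphi,M\ra.
\]
This proves the claim.

If \eqref{eqn-grad} were not uniform over all perturbations, it would fail along a sequence with $\|M_n\|_{[p]}\to0$. By Lemma~\ref{lem-glue} we could place this sequence on one extension, contradicting Fr\'echet differentiability there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-payoff}]
Write $S=S(X)$ and $\rho=\rho(S)$. As $h$ is bounded, the BDG inequality gives $\rho\in L^{pq}$. Together with \eqref{eqn-bdg}, it also gives
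\[
E[|f(X+M)|]\le CE[\rho(S(X+M))^p]\le C(1+\|M\|_{[p]}^p).
\]
By Lemma~\ref{lem-N} and Theorem~\ref{thm-main}(i), it remains to show that $N$ is a martingale with $N_T\in L^q$ and to prove \eqref{eqn-exp}.

Let $s'=q^2$ and let $s$ be its conjugate exponent. Then
\[
\rho^{p-1}\in L^{s'},\qquad\frac1s=\frac1p+\frac1{pq},\qquad\frac1q=\frac1{s'}+\frac1{pq}.
\]
If $h=0$, take $s'=q$ and $s=p$ instead. All terms involving $h$ or $\lambda$ below then vanish, and only $\rho\in L^p$ is used.

\smallskip\noindent\emph{Step 1: the linear term.}
Assumption~\ref{asmp-payoff}(a) gives
\[
|m^x|+|m^y|\le C\rho^{p-1},\qquad|m^a|\le C\rho^{p-2},\qquad|\lambda^{jl}_t|\le C.
\]
So $R_T\in L^{s'}$, and the Kunita--Watanabe inequality gives $|\widetilde m|\le C[R]_T^{1/2}[X]_T^{1/2}\in L^q$. By Doob's inequality, $\|\Gamma\|_\infty\in L^{p/(p-2)}$, which means $L^\infty$ if $p=2$. Since $(p-2)/p+1/p=1/q$, each term in \eqref{eqn-N} is a martingale with terminal value in $L^q$.

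For a perturbation $M$, let $\dot S(M)=(M,\dot H(M),\dot a(M))$, where
\[
\dot H^j(M)=\sum_l\int_0^\cdot h^{jl}(t,X)\md M^l_t+\sum_l\int_0^\cdot\lambda^{jl}_t(M)\md X^l_t,\qquad\dot a(M)=\lt X,M\rt+\lt M,X\rt.
\]
We have $[\dot H(M)]_T^{1/2}\le C([M]_T^{1/2}+\|M\|_\infty[X]_T^{1/2})$. Hence $\|\dot H(M)\|_\infty$ has $L^s$-norm at most $C\|M\|_{[p]}$. Lemma~\ref{lem-measure} yields
\[
E[m^y(\dot H(M))]=E[[R,\dot H(M)]_T]=E\Bigl[\Bigl[\int_0^\cdot h(t,X)^\intercal\md R_t,\,M\Bigr]_T\Bigr]+E[\widetilde m(M)]
\]
and
\[
E[(m^x+\widetilde m)(M)]=E[[\cN(m^x+\widetilde m),M]_T].
\]
The process $\dot a(M)$ is adapted and absolutely continuous. By immersion, $E[m^a((t,T])|\cG_t]=\Gamma_t$. Using Fubini's theorem and the Frobenius product, we get
\[
E[m^a(\dot a(M))]=E\Bigl[\int_0^T\la\Gamma_t,\md\dot a_t(M)\ra\Bigr]=E\Bigl[\Bigl[\int_0^\cdot(\Gamma_{t-}+\Gamma_{t-}^\intercal)\md X_t,\,M\Bigr]_T\Bigr].
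\]
Together these identities give
\begin{equation}\label{eqn-linear}
E[DF(S)\dot S(M)]=E[[N,M]_T].
\end{equation}

\smallskip\noindent\emph{Step 2: the remainder tends to zero in probability.}
Let $M_n$ be perturbations with $\delta_n=\|M_n\|_{[p]}\in(0,1]$ and $\delta_n\to0$. By Lemma~\ref{lem-glue} we may assume that they live on one extension. Put $Q_n=M_n/\delta_n$ and $\zeta_n=\|Q_n\|_\infty+[Q_n]_T^{1/2}$. By \eqref{eqn-bdg}, $\zeta_n$ is bounded in $L^p$. The difference quotient $\eta_n=(S(X+M_n)-S)/\delta_n$ has components
\[
\eta_n^x=Q_n,\qquad\eta^a_n=\dot a(Q_n)+\delta_n\lt Q_n\rt,
\]
\[
\eta^y_n=\int_0^\cdot h(t,X+M_n)\md Q_{n,t}+\int_0^\cdot\frac{h(t,X+M_n)-h(t,X)}{\delta_n}\md X_t.
\]
By \eqref{eqn-linear}, it suffices to show that $E[\mathcal E_n]\to0$, where
\[
\mathcal E_n=\frac{F(S+\delta_n\eta_n)-F(S)}{\delta_n}-DF(S)\dot S(Q_n).
\]

Call a set of paths \emph{admissible} if it is bounded, when $p=2$, or compact, when $p>2$. If a locally Lipschitz map $\Psi$ is differentiable at $z$ and $\cK$ is admissible, then
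\begin{equation}\label{eqn-omega}
\omega_\Psi(z,\cK,\delta):=\sup_{\eta\in\cK}\Bigl|\frac{\Psi(z+\delta\eta)-\Psi(z)}{\delta}-D\Psi(z)\eta\Bigr|\longrightarrow0\quad\text{as }\delta\to0.
\end{equation}
For $p=2$ this is the definition. For $p>2$ it holds because equi-Lipschitz functions that converge pointwise converge uniformly on compact sets.

We claim that for each $\eps>0$ there is an admissible $\cK$ with $P(\eta_n\in\cK)\ge1-\eps$ for all $n$. The increments of $[\eta^y_n]$, and the absolute increments of $\eta^a_n$, are bounded by those of
\[
C[Q_n]+C(1+\zeta_n^2)[X].
\]
For $p=2$ it follows that $\|\eta_n\|_\infty$ is bounded in probability, which is the claim. For $p>2$, H\"older's inequality gives
\[
[Q^i_n]_t-[Q^i_n]_u\le(t-u)^{1-2/p}\Bigl(\int_0^Tv_w(Q^i_n)^p\md w\Bigr)^{2/p},
\]
and the last integral has expectation at most $1$. So the processes $[Q_n]$, $[\eta^y_n]$ and $\eta^a_n$ are tight in the space of continuous paths. Each coordinate of $Q_n$ and $\eta^y_n$ is a Brownian motion run along its own quadratic variation, so these processes are tight too. The claim follows.

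Next, $\|\eta_n-\dot S(Q_n)\|_\infty\to0$ in probability. This is clear for the first and third components. For the second, the difference is a sum of two stochastic integrals. The one against $Q_n$ has quadratic variation at most $C\delta_n^2\zeta_n^4$. On the event $\{Q_n\in\cK\}$, with $\cK$ admissible, the one against $X$ has quadratic variation at most
\[
C\int_0^T\omega_{h(t,\cdot)}(X,\cK,\delta_n)^2\md[X]_t.
\]
This tends to $0$ a.s.\ by \eqref{eqn-omega} and dominated convergence, as $\md[X]_t\ll\md t$. Both integrals thus tend to $0$ uniformly in probability. Applying \eqref{eqn-omega} to $F$ at $S$, and using the claim, we conclude that $\mathcal E_n\to0$ in probability.

\smallskip\noindent\emph{Step 3: uniform integrability.}
Let $\xi_n=\zeta_n+\|\eta^y_n\|_\infty$. As in Step 1, $\xi_n$ is bounded in $L^s$. Since $h$ is both bounded and Lipschitz, the BDG and H\"older inequalities give
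\begin{align*}
E[(\delta_n\xi_n)^p]&\le C\delta_n^p+CE\bigl[(1\wedge\delta_n\zeta_n)^p[X]_T^{p/2}\bigr]\\
&\le C\delta_n^p+C\delta_n\|\zeta_n\|_{L^p}\bigl\|(1\wedge\delta_n\zeta_n)^{p-1}[X]_T^{p/2}\bigr\|_{L^q}=o(\delta_n).
\end{align*}
The last step is dominated convergence, using $[X]_T^{p/2}\in L^q$. If $h=0$, only the term $C\delta_n^p$ is present.

We have $\rho(S+\delta_n\eta_n)\le C(\rho+\delta_n\xi_n)$ and $\|\eta^a_n\|_\infty\le C(\rho+\delta_n\xi_n)\xi_n$. Assumption~\ref{asmp-payoff}(a) therefore gives
\[
|\mathcal E_n|\le C\rho^{p-1}\bigl(\xi_n+\|\dot H(Q_n)\|_\infty\bigr)+C\delta_n^{p-1}\xi_n^p.
\]
The last term tends to $0$ in $L^1$. The first is the product of a fixed element of $L^{s'}$ and a bounded sequence in $L^s$, so it is uniformly integrable. Hence $E[|\mathcal E_n|]\to0$, which proves \eqref{eqn-exp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-jump}]
Perturbations are now arbitrary square-integrable martingales on extensions, null at $0$, with norm $\|M\|=E[[M]_T]^{1/2}$. The proofs of Proposition~\ref{prop-dense}, Lemma~\ref{lem-measure} and Lemma~\ref{lem-pen} do not use continuity of paths, and they apply with this norm. For $u>0$ let
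\[
e_u(x)=\sup_{0<\|\eta\|_\infty\le u}\frac{|f(x+\eta)-f(x)-Df(x)\eta|}{\|\eta\|_\infty}.
\]
This is a supremum of a Borel function over a Borel set, so it is $\mu$-measurable. It is at most $C(1+\|x\|_\infty+u)$, and therefore $\|e_u\|_{L^2(\mu)}\to0$ as $u\to0$. Splitting according to whether $\|M\|_\infty\le u$, and using Doob's inequality, we get
\begin{align*}
E[|f(X+M)-f(X)-m(M)|]\le{}&2\|e_u\|_{L^2(\mu)}\|M\|\\
&+C\|M\|\,\bigl\|(1+\|X\|_\infty)\1_{\{\|M\|_\infty>u\}}\bigr\|_{L^2}+C\|M\|^2.
\end{align*}
Letting $\|M\|\to0$ and then $u\to0$ shows that the left-hand side is $o(\|M\|)$, uniformly in $M$. It is also at most $C(1+\|M\|^2)$.

Let $N=\cN(m)$ and $r=E[[N]_T]^{1/2}$. By Lemma~\ref{lem-measure}, $E[m(M)]=E[[N,M]_T]\le r\|M\|$, with equality for non-negative multiples of $N-N_0$. As in the proof of Theorem~\ref{thm-main}(i), the sensitivity is $L^*(r)$.

Finally, \eqref{eqn-proj} gives $\op\mD f=N-A_-$, and hence $\pp\mD f=N_--A_-$. So $N_t-N_{t-}=\op\mD_tf-\pp\mD_tf$ and $[N]^c=[\op\mD f]^c$. This is \eqref{eqn-intro-jump}.
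\end{proof}

\begin{proof}[Proof of Example~\ref{ex-look}]
The process $X$ is a Brownian motion run along a continuous, strictly increasing clock. Local maxima of Brownian motion have distinct values, and $X$ exceeds $X_\vartheta$ immediately after any stopping time $\vartheta<T$. So the maximum is attained at a unique time $\tau\in(0,T)$, and $\mu(\tau=\vartheta)=0$ for every stopping time $\vartheta$.

Let $m=\delta_\tau$, with dual optional projection $A$, and let $N=\cN(m)$. Then $A$ is continuous. It increases only on the optional set $\{t:X_t=\max_{u\le t}X_u\}$, so $A_T=A_\tau$. The classical computation of \citet{azema} gives
\[
E[A_T^2]=2E\Bigl[\int_0^TA_t\md A_t\Bigr]=2E[A_\tau]=2E[A_T]=2.
\]
Thus $\|N\|_{[2]}^2=\Var(A_T)=1$.

For any perturbation $M$,
\[
M_\tau\le f(X+M)-f(X)\le\max_{t\le T}M_t.
\]
The left-hand side has expectation $E[[N,M]_T]$ by Lemma~\ref{lem-measure}. Taking $M=(\delta-\delta^2)(N-N_0)+K_\delta$ as before gives condition (b) of Lemma~\ref{lem-pen} with $r=1$. The right-hand side has expectation at most $E[M_T^2]^{1/2}=\|M\|_{[2]}$, by the inequality of \citet{ds}. This gives condition (a).
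\end{proof}

\section{Proofs of the sharpness results}\label{sec-limits}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Let $\beta$ be a real Brownian motion independent of $X$.

(i) Fix $x_0\in\bbR^d$ and $n\ge1$, and let $t_0=T-\kappa$ with $\kappa>0$ small. Put $Z_t=\sqrt{n/\kappa}\,(\beta_{t\vee t_0}-\beta_{t_0})$, let $\tau$ be the first time $Z$ hits $1$, and set
\[
M_t=(x_0-X_{t_0})Z_{t\wedge\tau}.
\]
Then $\|M\|_{[p]}^p\le Cn^{p/2}\kappa^{1-p/2}$, which tends to $0$ with $\kappa$ because $p<2$. The probability $\alpha_n=P(\tau\le T)$ does not depend on $\kappa$, and $\alpha_n\to1$. On $\{\tau\le T\}$ we have $X_T+M_T=x_0+X_T-X_{t_0}$. Make $M$ bicausal by Proposition~\ref{prop-dense}, and let $\eps\to0$ and then $\kappa\to0$. This gives
\[
V_{\M}(\delta)\ge\alpha_ng(x_0)-(1-\alpha_n)\sup|g|.
\]
Let $n\to\infty$ and take the supremum over $x_0$. The reverse inequality is trivial.

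(ii) Let $\alpha$ be the probability that a standard normal variable exceeds $5/2$. Put $\eps=\alpha/10$ and $a_k=1/k!$. Choose $t_k\in(0,T]$ so small that the event
\[
\Omega_0=\{|X_{t_k}|\le a_k/2\text{ for all }k\ge1\}
\]
has probability at least $1-\eps^2$. Define
\[
f(x)=\sup_{k\ge1}\min\{(x_{t_k}-a_k)^+,a_k\}.
\]
This function is non-negative, bounded and $1$-Lipschitz, and $f(X)=0$ on $\Omega_0$. For any perturbation $M$, Doob's inequality gives
\begin{equation}\label{eqn-off}
E[|f(X+M)-f(X)|\1_{\Omega_0^c}]\le2\eps\|M\|_{[2]}.
\end{equation}

On $\Omega_0$, we have $f(X+M)\le a_{k+1}$ if $\|M\|_\infty\le a_k/2$. Otherwise $f(X+M)\le\|M\|_\infty\le2\|M\|_\infty^2/a_k$. Hence, by \eqref{eqn-dbc},
\[
V_{\M}(\delta)-V_{\M}(0)\le2\eps\delta+a_{k+1}+8\delta^2/a_k.
\]
Along $\delta=\sqrt{a_ka_{k+1}}$ the last two terms are $o(\delta)$. So the lower limit of the difference quotient is at most $2\eps=\alpha/5$.

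Now take $M_t=a_k\beta_{t\wedge t_k}/\sqrt{t_k}$, for which $\|M\|_{[2]}=a_k$. On $\Omega_0\cap\{M_{t_k}\ge5a_k/2\}$ we have $f(X+M)\ge a_k$, and this event has probability at least $(1-\eps^2)\alpha$. Proposition~\ref{prop-dense} and \eqref{eqn-off} give
\[
\frac{V_{\M}(2a_k)-V_{\M}(0)}{2a_k}\ge\frac{(1-\eps^2)\alpha-2\eps}{2}>\frac\alpha3.
\]
So the difference quotient has no limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-causal}]
(i) Let $\pi$ be any coupling of $\mu$ and $\nu$, and let $a_t=\md\lt Y\rt_t/\md t$. Choose a subsequence of grids which realizes the lower limit in the cost. We may assume that along it the discrete covariation matrices of $X$ and of $Y$ converge uniformly to $tI$ and $\lt Y\rt$, a.s. For a positive definite matrix $\Sigma$,
\[
|x-y|^2\ge\la x,(I-\Sigma)x\ra+\la y,(I-\Sigma^{-1})y\ra.
\]
Hence a.s., for all continuous paths $\Sigma$ of positive definite matrices at once,
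\[
\liminf\sum_j|\Delta_j(X-Y)|^2\ge\int_0^T\tr(I+a_t-\Sigma_t-\Sigma_t^{-1}a_t)\md t.
\]
By approximation, this extends to measurable $\Sigma$ with spectrum in $[1/n,n]$. Take for $\Sigma_t$ the matrix $a_t^{1/2}$ with its eigenvalues truncated to $[1/n,n]$, and let $n\to\infty$. Fatou's lemma gives
\begin{equation}\label{eqn-bures}
d_{\ca}(\mu,\nu)\ge E_\nu\Bigl[\int_0^T\tr\bigl((a_t^{1/2}-I)^2\bigr)\md t\Bigr].
\end{equation}

The usual synchronous coupling attains this bound. Indeed, let $Y$ have law $\nu$, and adjoin an independent $d$-dimensional Brownian motion $\beta$. Let $\Pi_t$ be the orthogonal projection on the range of $a_t$, and let $b_t$ be the pseudo-inverse of $a_t^{1/2}$. By L\'evy's theorem,
\[
X=\int_0^\cdot b_t\md Y_t+\int_0^\cdot(I-\Pi_t)\md\beta_t
\]
is a Brownian motion in $\bbF^{Y,\beta}$, and $Y=\int a^{1/2}\md X$. Both $\bbF^X$ and $\bbF^Y$ are immersed in $\bbF^{Y,\beta}$. So the coupling is bicausal, and its cost is the right-hand side of \eqref{eqn-bures}. Since $d_{\ca}\le d_{\bc}$, the two are equal.

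(ii) We use a classical non-canonical representation of Brownian motion; see \citet{jy}. For a Brownian motion $W$, the process
\[
W_t-\int_0^t\frac{W_u}{u}\md u=\int_0^t\bigl(1-\log(t/u)\bigr)\md W_u
\]
is a Brownian motion, and its restriction to $[0,t]$ is independent of $W_t$. Both facts follow by computing covariances. Fix $n$, put $t_k=kT/n$, and define a continuous process $\widetilde W$, null at $0$, by
\[
\md\widetilde W_t=\md W_t-\frac{W_t-W_{t_k}}{t-t_k}\md t,\qquad t\in(t_k,t_{k+1}].
\]
Then $\widetilde W$ is a Brownian motion in its own filtration. It is adapted to $\bbF^W=\bbF^X$ and independent of $(W_{t_k})_{k\le n}$.

Consider the Euler scheme $\xi_0=0$, $\xi_{k+1}=\xi_k+\sigma(\xi_k)(W_{t_{k+1}}-W_{t_k})$. Let $\sigma^n_t=\sigma(\xi_k)$ on $(t_k,t_{k+1}]$, and $Y^n=\int\sigma^n\md\widetilde W$. Since $Y^n$ is adapted to $\bbF^X$, the law of $(X,Y^n)$ is causal. The difference $X-Y^n$ is the sum of $\int(\sigma(X_t)-\sigma^n_t)\md W_t$ and a continuous process with square-integrable total variation. The latter does not contribute to the cost. So the law $\nu_n$ of $Y^n$ satisfies
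\[
d_{\ca}(\mu,\nu_n)\le E\Bigl[\int_0^T(\sigma(X_t)-\sigma^n_t)^2\md t\Bigr]\longrightarrow0,
\]
by strong convergence of the Euler scheme.

The processes $\sigma^n$ and $\widetilde W$ are independent. Thus $\nu_n$ is also the law of $\int\sigma^n\md\beta$, where $\beta$ is a Brownian motion independent of $W$. Hence $\nu_n\in\scrM(\cX)$, and $\nu_n$ converges weakly to the law $\nu$ of $\int\sigma(X_t)\md\beta_t$.

We claim that $\nu\ne\mu$. Fix $u\in(0,T)$. The law $\nu$ is invariant under the reflection $x\mapsto2x_{\cdot\wedge u}-x$, which preserves quadratic variation. Under $\mu$ we have $[X]=\int\sigma(X_t)^2\md t$. If $\mu$ were invariant too, we would get $\sigma(2X_u-X_T)=\sigma(X_T)$ a.s. Since $(X_u,X_T)$ has full support in $\bbR^2$, the function $\sigma$ would be constant. This proves the claim.

So there is a smooth compactly supported cylinder function $f$ with $E_\nu[f]>E_\mu[f]$. For every $\delta>0$ we then have $V^{\ca}_{\M}(\delta)\ge\lim_nE_{\nu_n}[f]=E_\nu[f]$.
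\end{proof}

\section{Auxiliary proofs}\label{sec-aux}

\begin{proof}[Proof of Proposition~\ref{prop-dense}]
Let $\beta$ be the adjoined Brownian motion, and let $\iota:\bbR^d\to(0,1)$ be a Borel bijection with Borel inverse. Let $z$ be a finite predictable version of $\md[X^1+M^1]_t/\md t$. With $\kappa=\eps/2$, set
\[
w_t=\kappa\bigl(\lceil z_t/\kappa\rceil+\iota(X_{t-})\bigr),\qquad K=e_1\int_0^\cdot\sqrt{w_t-z_t}\md\beta_t,\qquad Y=X+M+K,
\]
where $e_1$ is the first unit vector. Then $0<w-z<\eps$. By independence, $[X^1+M^1,\beta]=0$, and so $\md[Y^1]_t/\md t=w_t$ for a.e.\ $t$.

For a.e.\ $t$, the value $X_t$ is therefore obtained by applying $\iota^{-1}$ to the fractional part of $\kappa^{-1}\md[Y^1]_t/\md t$. It follows that $\int_0^tX_u\md u$ is $\cF^Y_t$-measurable for every $t$. Differentiating from the right shows that $X_t$ is $\cF^Y_t$-measurable for $t<T$. Thus $\cF^{X,Y}_t=\cF^Y_t$ for $t<T$, and $\bbF^Y$ is immersed in $\bbF^{X,Y}$.

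On the other hand, $\bbF^X$ is immersed in the filtration of the enlarged extension, which contains $\bbF^{X,Y}$. So the law of $(X,Y)$ is bicausal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-glue}]
Let $\pi_n(x,\cdot)$ be the conditional law of $M_n$ given $X=x$. Equip $\cX\times\cX^{\mathbb N}$ with the measure $\mu(\md x)\bigotimes_n\pi_n(x,\md y_n)$, and call the coordinates $X,\widetilde M_1,\widetilde M_2,\dots$. Let $\cG^0_t$ be generated by $\cF^X_t$ and the stopped paths $\widetilde M_{n,\cdot\wedge t}$.

Consider a product $g=g_0g_1\cdots g_k$ of bounded variables, where $g_0$ is $\cF^X_t$-measurable and $g_n$ is a function of $\widetilde M_{n,\cdot\wedge t}$. By immersion in the $n$-th original extension, $\hat g_n=E[g_n|X]$ is $\cF^X_t$-measurable. Hence so is $E[g|X]=g_0\hat g_1\cdots\hat g_k$. Moreover,
\[
E[(\widetilde M_{1,T}-\widetilde M_{1,t})\,g]=E[(\widetilde M_{1,T}-\widetilde M_{1,t})\,g_0g_1\hat g_2\cdots\hat g_k]=0,
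\]
because the last expectation can be computed in the first original extension. The same holds for every $\widetilde M_n$.

By a monotone class argument, both properties hold for all bounded $\cG^0_t$-measurable $g$. They pass to the usual augmentation $\bbG$, since the paths and $\bbF^X$ are right-continuous. So $\bbF^X$ is immersed in $\bbG$, and each $\widetilde M_n$ is a $\bbG$-martingale. Regularity and the norm $\|\cdot\|_{[p]}$ depend only on the law of the martingale, so each $\widetilde M_n$ is a perturbation.
\end{proof}

\end{document}
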